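\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\thb}{\overline{\vartheta}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
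\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\set}{\{}{\}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The limits of abundance]{The Limits of Abundance: Asymmetric Graph Removal Lemmas and the Lov\'asz Theta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $H$ is $F$-abundant if it has density at least $\poly(\eps)$ in every large graph that is $\eps$-far from $F$-free. Gir\~ao, Hurley, Illingworth, and Michel constructed $F$-abundant graphs of chromatic number $\chi(F)$. We strengthen their theorem and find its exact limit in terms of the strict vector chromatic number $\thb$: for non-bipartite $F$, the supremum of $\thb(H)$ over all $F$-abundant graphs $H$ is $\thb(F)$, and it is never attained.
The method also gives a tripartite graph of arbitrarily large girth that is not $F$-abundant for any $F$. Even the existence of a triangle-free tripartite graph that is not $K_3$-abundant was previously known only under Ruzsa's genus conjecture.
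Finally, we show that abundance is not preserved by gluing along a monochromatic set and is not determined by the associated linear equations.
\end{abstract}

\maketitle

\section{Introduction}

The triangle removal lemma is a meeting point of graph theory, additive combinatorics, and Euclidean geometry. Proved by Ruzsa and Szemer\'edi~\cite{RS78}, it says:
\begin{quote}
If $\eps n^2$ edges must be deleted to make an $n$-vertex graph triangle-free, then the graph has at least $\delta(\eps)n^3$ triangles, where $\delta(\eps)>0$.
\end{quote}
They also showed that $\delta(\eps)\le\eps^{\Omega(\log(1/\eps))}$, using Behrend's large sets without $3$-term progressions~\cite{Behrend}. Behrend's sets in turn rest on a geometric fact: a sphere contains no three collinear points.

A triangle is only the simplest configuration that a sphere makes rigid. Large sparse graphs can be rigid too, and we use this to study \emph{asymmetric} removal lemmas, in which one graph is removed and another is counted. Our results are of three kinds.
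\begin{itemize}
\item We find the exact threshold for the Lov\'asz theta function of graphs that satisfy a polynomial asymmetric removal lemma.
\item We construct graphs of arbitrarily large girth for which polynomial bounds fail. This removes the number-theoretic hypothesis from a theorem of Gishboliner, Shapira, and Wigderson~\cite{GSW}.
\item We show that the linear equations attached to a coloured graph do not determine whether polynomial bounds hold, answering a question of Gir\~ao, Hurley, Illingworth, and Michel~\cite{GHIM}.
\end{itemize}
These are introduced in the next three subsections and proved in Sections~\ref{sec:theta}, \ref{sec:girth}, and~\ref{sec:equations} respectively.

\subsection*{Notation}
Throughout, $F$ is a graph with at least one edge. We write $\abs{G}$ for the number of vertices of $G$, and $H\to G$ if there is a homomorphism from $H$ to $G$. Copies of graphs are labelled. By $\poly(\eps)$ we mean $\gamma\eps^C$ for some positive constants $\gamma$ and $C$. For a symmetric matrix $M$ and a family of vectors $z=(z_i)$ with the same index set, we put $M(z)=\sum_{i,j}M_{ij}\ip{z_i}{z_j}$. This is non-negative if $M$ is positive semidefinite. A symmetric matrix indexed by $V(G)$ is \defn{supported on $G$} if it vanishes at all pairs of distinct non-adjacent vertices.

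\subsection{Abundance and the theta function}

An $n$-vertex graph is \defn{$\eps$-far from $F$-free} if at least $\eps n^2$ edges must be deleted to destroy all copies of $F$. Following~\cite{GSW,GHIM}, a graph $H$ is \defn{$F$-abundant} if, for all $\eps\in(0,1)$ and all $n$ that are large in terms of $\eps$, every such graph contains at least $\poly(\eps)\cdot n^{\abs{H}}$ copies of $H$. This forces $H\to F$.

Alon~\cite{Alon} showed that $F$ is $F$-abundant exactly when it is bipartite. Improving a result of Csaba~\cite{Csaba}, Gishboliner, Shapira, and Wigderson~\cite[Thm.~1.3]{GSW} showed that $C_k$ is $C_j$-abundant whenever $j<k$ are odd. Gir\~ao, Hurley, Illingworth, and Michel~\cite[Thm.~1.1]{GHIM} then proved that if $F\nrightarrow G$, there is an $F$-abundant graph $H$ with $H\nrightarrow G$. Thus no finite homomorphic image separates $F$ from the $F$-abundant graphs. More recently, Sun, Wang, Yang, and Zeng~\cite{SWYZ} proved that every abundant family of graphs has an abundant member.

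We show that $F$ is nevertheless separated from the $F$-abundant graphs by a classical parameter. For $\rho<0$, a \defn{$\rho$-representation} of a graph $G$ assigns to each vertex $v$ a unit vector $z_v$ so that $\ip{z_u}{z_v}=\rho$ for every edge $uv$. If $G$ has an edge, let $\tau(G)$ be the least $\rho$ for which one exists, and put
\[
\thb(G)=1-1/\tau(G).
\]
Edgeless graphs have $\thb=1$. This is the \defn{strict vector chromatic number} of $G$, which equals the Lov\'asz theta function of the complement of $G$; see~\cite{Lovasz,KMS}. It is monotone under homomorphisms and $\thb(K_t)=t$. Moreover, $\thb(G)>2$ exactly when $G$ is not bipartite.

\begin{theorem}\label{thm:main}
Let $F$ be a non-bipartite graph.
\begin{enumerate}[\upshape(i)]
\item Every $F$-abundant graph $H$ satisfies $\thb(H)<\thb(F)$.
\item For every $\eta>0$ and every graph $G$ with $F\nrightarrow G$, there is an $F$-abundant graph $H$ with $H\nrightarrow G$ and $\thb(H)>\thb(F)-\eta$.
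\end{enumerate}
\end{theorem}

Part (ii) strengthens the theorem of~\cite{GHIM} and uses the same graphs. Part (i), which is the main point, shows that $\eta$ cannot be removed. The case $H=F$ of part (i) is the non-bipartite half of Alon's theorem.

Whenever we disprove abundance, we match the Ruzsa--Szemer\'edi bound for triangles. Call $H$ \defn{$F$-scarce} if there is $c>0$ such that, for all small $\eps$ and all $n$ that are large in terms of $\eps$, some $n$-vertex graph is $\eps$-far from $F$-free and has at most $\eps^{c\log(1/\eps)}n^{\abs{H}}$ copies of $H$. An $F$-scarce graph is not $F$-abundant.

\subsection{Graphs that are not abundant}

A $K_3$-abundant graph is tripartite and triangle-free. Gishboliner, Shapira, and Wigderson~\cite[Thm.~1.6]{GSW} showed that the converse is false, assuming Ruzsa's conjecture~\cite{Ruzsa} that every linear equation of genus one is avoided by a subset of $[N]$ of size $N^{1-o(1)}$. They asked for an unconditional example, and this is one of the central problems left open in~\cite{GHIM}.

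The difficulty is that Behrend's construction is only known to avoid a single equation when it is \defn{convex}, meaning that all but one of its coefficients have the same sign. By~\cite[Lem.~4.1]{GHIM}, a convex equation can be derived from an $F$-coloured graph only if it has a cycle with no repeated colour. This route therefore says nothing about graphs of girth greater than $\abs{F}$. We show that large girth is in fact no help at all.

\begin{theorem}\label{thm:girth}
Let $k\ge3$ be odd and let $\ell\ge 3$. There is a graph $H$ of girth greater than $\ell$ with $H\to C_k$ such that, for every graph $F$,
\begin{itemize}
\item if $F$ has an odd cycle shorter than $k$, then $H$ is $F$-abundant, and
\item otherwise $H$ is $F$-scarce.
\end{itemize}
\end{theorem}

For $k=3$ this is a single tripartite graph of large girth that is not $F$-abundant for any $F$. Taking $k$ to be the length of a shortest odd cycle in $F$, and recalling that bipartite graphs are always abundant, we obtain the following extension of Alon's theorem.

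\begin{corollary}
All graphs $H\to F$ of sufficiently large girth are $F$-abundant if and only if $F$ is bipartite.
\end{corollary}

There is also an example that can be checked by hand. It answers another question from~\cite[\S5]{GHIM}, namely whether abundant coloured graphs can be glued along a set of vertices of one colour. Coloured abundance is defined in Section~\ref{sec:theta}.

\begin{theorem}\label{thm:small}
There is a triangle-free tripartite graph on $33$ vertices that is $K_3$-scarce. It is obtained by gluing four $K_3$-abundant coloured graphs along a common set of nine vertices, all of the same colour.
\end{theorem}

\subsection{Equations do not determine abundance}

The Ruzsa--Szemer\'edi construction attaches to each $F$-coloured graph $(H,\sigma)$ a family $\cE(H,\sigma)$ of systems of linear equations. If $(H,\sigma)$ is abundant, then so is each of these systems, in the sense that dense sets of integers contain many solutions (see Section~\ref{sec:equations}). Gir\~ao, Hurley, Illingworth, and Michel proved the converse for cycles and asked whether it always holds~\cite[Question~5.4]{GHIM}. It does not. Let $K_4^-$ be $K_4$ with an edge removed.

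\begin{theorem}\label{thm:equations}
There is a $K_4^-$-coloured graph $(H,\sigma)$ that is not $K_4^-$-abundant, although every system in $\cE(H,\sigma)$ is abundant. The graph $H$ is tripartite and $K_4$-abundant, but not $K_3$-abundant.
\end{theorem}

Our results stop short of a complete classification of abundant graphs. What remains is discussed in Section~\ref{sec:questions}.

\section{Abundance and the theta function}\label{sec:theta}

We first recall what we need from~\cite{GHIM}. We then give a general criterion for scarcity (Theorem~\ref{thm:stress}) and prove the two parts of Theorem~\ref{thm:main}.

An \defn{$F$-colouring} of $H$ is a homomorphism $\sigma\colon H\to F$. An $F$-coloured graph $G$ is \defn{uniformly $\eps$-far from $F$-free} if it has a collection of edge-disjoint colour-respecting copies of $F$ such that each vertex lies in at least $\eps\abs{G}$ of them. The coloured graph $(H,\sigma)$ is \defn{$F$-abundant} if every such $G$ that is large in terms of $\eps$ has at least $\poly(\eps)\cdot\abs{G}^{\abs{H}}$ colour-respecting copies of $H$. We call $(H,\sigma)$ \defn{splittable} if the vertices of every subgraph with an edge can be divided into two non-empty sets so that all edges between the sets, if there are any, have the same pair of colours.

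\begin{lemma}[{\cite[Lem.~2.3, \S2.1, Thm.~2.14 and its proof, Thm.~2.9]{GHIM}}]\label{lem:facts}
\leavevmode
\begin{enumerate}[\upshape 1.]
\item If $H$ is $F$-abundant, then $H\to F$, and every graph $H'\to H$ is $F$-abundant. Every bipartite graph is $F$-abundant.
\item If $(H,\sigma)$ is $F$-abundant, then so is $H$.
\item Every splittable $F$-coloured graph is $F$-abundant.
\item Let $(H,\sigma)$ and $(H',\sigma')$ be disjoint and $F$-abundant, and let $uv\in E(H)$. Let $U,V\subset V(H')$ be non-empty sets of vertices of colours $\sigma(u)$ and $\sigma(v)$ respectively. In the union of $H-u-v$ and $H'$, join $U$ completely to $N_H(u)\setminus\set{v}$ and $V$ completely to $N_H(v)\setminus\set{u}$. The resulting coloured graph is $F$-abundant.
\end{enumerate}
\end{lemma}

\subsection{Stresses imply scarcity}

The following notion is a form of the positive semidefinite stress matrices used by Connelly~\cite{Connelly} to prove that frameworks are rigid.

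\begin{definition}
A \defn{placement} of $F$ is a family $p=(p_i:i\in V(F))$ of unit vectors with $p_i\ne\pm p_j$ for all $ij\in E(F)$. A \defn{stress} for an $F$-coloured graph $(H,\sigma)$ and a placement $p$ is a non-zero positive semidefinite matrix $\Omega$, supported on $H$, with $\Omega(p\circ\sigma)=0$.
\end{definition}

\begin{theorem}\label{thm:stress}
Suppose that for every $F$-colouring $\sigma$ of $H$ there are a placement $p^\sigma$ of $F$ and a stress $\Omega^\sigma$ for $(H,\sigma)$ and $p^\sigma$. Then $H$ is $F$-scarce.
\end{theorem}

Here is the idea. Take points on the unit sphere of $\bR^d$, and join two points when their inner product is within $\delta$ of the value prescribed by the placement. By rotational symmetry, copies of $F$ are spread evenly over the edges, so the graph is $\delta e^{-\cO(d)}$-far from $F$-free. A stress forces every copy of $H$ to nearly satisfy a linear relation between \emph{vectors}, which has probability $\delta^{\Omega(d)}$. Thus $\delta$ is paid for once in the first estimate and about $d$ times in the second. This is the mechanism of Behrend's construction~\cite{Behrend}. Graphs on spheres were used in connection with vector colourings and property testing by Feige, Langberg, and Schechtman~\cite{FLS}.

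We need two standard facts about the uniform probability measure on $S^{d-1}$, where $d\ge3$. The inner product of two independent points has density
\begin{equation}\label{eq:density}
g_d(t)=\kappa_d(1-t^2)^{(d-3)/2},\qquad\text{where }1/2\le\kappa_d\le d.
\end{equation}
Consequently,
\begin{equation}\label{eq:cap}
\text{a ball of radius $r$ in $\bR^d$ meets $S^{d-1}$ in a set of measure at most $d(2r)^{d-1}$.}
\end{equation}
Indeed, if $x$ is a point of this set, then all its points $y$ satisfy $\ip{x}{y}\ge1-2r^2$, and $g_d(t)\le d(2r)^{d-3}$ for $t\ge1-2r^2$.

\begin{proof}[Proof of Theorem~\ref{thm:stress}]
Let $f=\abs{F}$, let $\cS$ be the set of $F$-colourings of $H$, and let $P^\sigma$ be the Gram matrix of $p^\sigma$. Implied constants depend only on $F$, $H$, and the chosen placements and stresses. Let $d$ be large and put $\delta=e^{-d}$.

Let $X=(S^{d-1})^{\cS}$, with its uniform probability measure $\mu$. We write its points as $x=(x^\sigma)_{\sigma\in\cS}$. Partition $X$ into finitely many Borel \defn{cells}, each of positive measure and diameter at most $\delta$. For large $n$ we may divide $n$ vertices into sets $B_{i,Z}$, one for each $i\in V(F)$ and each cell $Z$, with
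\[
\frac{\mu(Z)n}{2f}\le\abs{B_{i,Z}}\le\frac{2\mu(Z)n}{f}\le\mu(Z)n.
\]
Define $G$ by joining $B_{i,Z}$ completely to $B_{j,Z'}$ whenever $ij\in E(F)$ and there are $x\in Z$ and $y\in Z'$ with
\begin{equation}\label{eq:edge}
\abs{\ip{x^\sigma}{y^\sigma}-P^\sigma_{ij}}\le2\delta\qquad\text{for all }\sigma\in\cS.
\end{equation}

\begin{claim}
$G$ is $e^{-\cO(d)}$-far from $F$-free.
\end{claim}

\begin{proof}
We construct a random copy of $F$ in $G$. Independently for each $\sigma$, let
\[
Q^\sigma=(1-\delta)P^\sigma+\delta I+E^\sigma,
\]
where $E^\sigma$ is symmetric with zero diagonal and its entries above the diagonal are independent and uniform in $[-\delta/f,\delta/f]$. The matrix $\delta I+E^\sigma$ is diagonally dominant, so $Q^\sigma$ is the Gram matrix of $f$ unit vectors in $\bR^d$. Apply a uniformly random orthogonal transformation to these vectors, and call the result $(x_i^\sigma:i\in V(F))$. This defines points $x_i\in X$.

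Fix $ij\in E(F)$. The pair $(x_i,x_j)$ satisfies \eqref{eq:edge}. Both the law of $(x_i^\sigma,x_j^\sigma)$ and the law of two independent points are invariant under orthogonal transformations, so the density of the first with respect to the second is the ratio of the densities of the inner products. The inner product $Q^\sigma_{ij}$ is uniform on an interval of length $2\delta/f$. This interval is bounded away from $\pm1$, because $\abs{P^\sigma_{ij}}<1$. By \eqref{eq:density}, the ratio is at most $e^{\cO(d)}/\delta$. Multiplying over $\sigma$, the law of $(x_i,x_j)$ has density at most $K=e^{\cO(d)}$ with respect to $\mu\times\mu$.

For each $i$, choose independently a uniformly random vertex of $B_{i,Z}$, where $Z$ is the cell containing $x_i$. These vertices form a copy of $F$. A given edge between $B_{i,Z}$ and $B_{j,Z'}$ lies in this copy with probability at most
\[
\frac{K\mu(Z)\mu(Z')}{\abs{B_{i,Z}}\abs{B_{j,Z'}}}\le\frac{4f^2K}{n^2}.
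\]
Hence any set of edges that meets every copy of $F$ has size at least $n^2/(4f^2K)$.
\end{proof}

\begin{claim}
$G$ has at most $e^{-d^2/4}n^{\abs{H}}$ copies of $H$.
\end{claim}

\begin{proof}
A copy of $H$ assigns a colour and a cell to each vertex of $H$, and the colours form some $\sigma\in\cS$. Fix $\sigma$ and write $\Omega=\Omega^\sigma$. Choose any point in the cell of each vertex $v$, and let $y_v$ be its $\sigma$-coordinate. Since cells have diameter at most $\delta$, \eqref{eq:edge} gives
\begin{equation}\label{eq:near}
\abs{\ip{y_u}{y_v}-P^\sigma_{\sigma(u)\sigma(v)}}\le4\delta\qquad\text{for all }uv\in E(H).
\end{equation}
As $\abs{B_{i,Z}}\le\mu(Z)n$, the number of copies with colouring $\sigma$ is at most $n^{\abs{H}}$ times the probability that independent uniform points $y_v\in S^{d-1}$ satisfy \eqref{eq:near}.

The matrix $\Omega$ is supported on $H$, all vectors involved are unit vectors, and $\Omega(p^\sigma\circ\sigma)=0$. So \eqref{eq:near} implies that $\Omega(y)=\cO(\delta)$. Let $w$ be a unit eigenvector of $\Omega$ with eigenvalue $\lambda>0$. Since $\Omega$ is positive semidefinite,
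\[
\lambda\,\abs[\Big]{\sum_v w_vy_v}^2\le\Omega(y)=\cO(\delta).
\]
Pick $v$ with $w_v\ne0$. Given the other points, $y_v$ must lie in a ball of radius $\cO(\sqrt\delta)$. By \eqref{eq:cap}, this has probability at most $e^{-d^2/2+\cO(d)}$. Summing over $\sigma$ proves the claim.
\end{proof}

Choose $C$ so that $G$ is $e^{-Cd}$-far from $F$-free for all large $d$. Given a small $\eps$, taking $d=\lfloor\log(1/\eps)/C\rfloor$ completes the proof.
\end{proof}

\subsection{The upper bound on \texorpdfstring{$\thb$}{theta}}

Stresses are dual to representations. We include the standard proof.

\begin{lemma}\label{lem:dual}
Let $H$ be a graph with an edge and let $\rho<0$. Then $\tau(H)<\rho$ if and only if $H$ has a $\rho$-representation by linearly independent vectors. If it has none, there is a non-zero positive semidefinite matrix $\Omega$, supported on $H$, with
\begin{equation}\label{eq:dual}
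\tr\Omega+\rho\sum_{u\ne v}\Omega_{uv}\le0.
\end{equation}
\end{lemma}

\begin{proof}
If a $\rho$-representation has a positive definite Gram matrix $\Gamma$, then for small $\eta>0$ the matrix $(1+\eta)\Gamma-\eta I$ is the Gram matrix of a $(1+\eta)\rho$-representation. Conversely, if $\Gamma$ is the Gram matrix of a $\tau$-representation with $\tau<\rho$, then $(\rho/\tau)\Gamma+(1-\rho/\tau)I$ is positive definite and gives a $\rho$-representation.

For the last statement, consider the affine space of symmetric matrices with $1$ on the diagonal and $\rho$ on the edges of $H$. It is disjoint from the open cone of positive definite matrices. So some non-zero linear functional $M\mapsto\tr(\Omega M)$, with $\Omega$ symmetric, is non-negative on the cone and non-positive on the affine space. The first property makes $\Omega$ positive semidefinite. The second forces $\Omega$ to be supported on $H$ and gives \eqref{eq:dual}.
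\end{proof}

\begin{theorem}\label{thm:theta}
If $F$ is not bipartite and $\thb(H)\ge\thb(F)$, then $H$ is $F$-scarce.
\end{theorem}

\begin{proof}
Let $\rho=\tau(F)$ and let $p$ be a $\rho$-representation of $F$. As $F$ is not bipartite, $-1<\rho<0$, and so $p$ is a placement. Since $\tau(H)\ge\rho$, Lemma~\ref{lem:dual} provides a matrix $\Omega$. For every $F$-colouring $\sigma$ of $H$, the non-negative number $\Omega(p\circ\sigma)$ is the left side of \eqref{eq:dual}, so it is zero. Thus $\Omega$ is a stress, and Theorem~\ref{thm:stress} applies.
\end{proof}

This proves Theorem~\ref{thm:main}(i).

\subsection{Abundant graphs with \texorpdfstring{$\thb$}{theta} close to the bound}

Given a sequence $e_1,\dots,e_m$ of edges of $F$, with repetitions allowed, define a graph $T=T(e_1,\dots,e_m)$ on $V(F)\times\set{0,1}^m$ as follows. Join $(i,x)$ to $(j,y)$ if $x\ne y$ and $ij=e_t$, where $t$ is the last coordinate in which $x$ and $y$ differ. Give $(i,x)$ the colour $i$. These are the graphs of~\cite[\S2.3]{GHIM}. Both $T$ and its blow-ups are splittable: divide a subgraph according to the last coordinate on which its vertices do not all agree.

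The next lemma transfers quadratic inequalities from $F$ to $T$ with a small error. We state it in enough generality to use it again in Section~\ref{sec:equations}. For an edge $e=ij$, let $E_e$ be the matrix with $1$ in positions $ij$ and $ji$ and $0$ elsewhere.

\begin{lemma}\label{lem:transfer}
Let $M$ be supported on $F$, with diagonal part $\Delta$. Let $R$ be a symmetric matrix indexed by $V(F)$, let $e\in E(F)$, and let $w\in\bR$. Suppose that
\[
\Delta+R,\qquad M+R-wE_e,\qquad M+R-2wE_e
\]
are positive definite. Then some $T=T(e_1,\dots,e_m)$ has the following property. If $z_{i,x}$ are vectors, of any lengths, whose inner product is $\rho$ on every edge of $T$, then
\begin{equation}\label{eq:transfer}
\bE\,\Delta(z_x)+\rho\sum_{i\ne j}M_{ij}\ \ge\ M(\bar z)-\bE\,R(z_x-\bar z).
\end{equation}
Here $x$ is uniform in $\set{0,1}^m$, $z_x=(z_{i,x})_{i\in V(F)}$, and $\bar z=\bE z_x$.
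\end{lemma}

\begin{proof}
Let $L$ be large. List all edges of $F$ and repeat this list $L$ times, giving each occurrence of $ij$ the weight $(M-wE_e)_{ij}/L$. Finally append $e$ with weight $w$. Call the edges $e_1,\dots,e_m$ and the weights $w_1,\dots,w_m$, so that $M=\Delta+\sum_tw_tE_{e_t}$. Put
\[
N_s=\Delta+\sum_{t<s}w_tE_{e_t}-w_sE_{e_s}.
\]
Then $N_m=M-2wE_e$, while for $s<m$ the matrix $N_s$ is within $\cO(1/L)$ of the line segment from $\Delta$ to $M-wE_e$. Adding $R$ to this segment gives a compact set of positive definite matrices. So, if $L$ is large enough, $N_s+R$ is positive definite for every $s$.

Let $z^s_x$ be the average of $z_x$ over the first $s$ coordinates of $x$, and let $d^s_x=z^{s-1}_x-z^s_x$. Then $z_x=\bar z+\sum_{s=1}^md^s_x$. The function $d^s_x$ depends only on $x_s,\dots,x_m$ and changes sign when $x_s$ is flipped. Hence, for every symmetric matrix $A$,
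\begin{equation}\label{eq:orth}
\bE\,A(z_x-\bar z)=\bE\,A(z_x)-A(\bar z)=\sum_s\bE\,A(d^s_x).
\end{equation}
Now let $e_t=ij$, and let $(x,y)$ be a uniformly random pair that last differs in coordinate $t$. Then $(i,x)$ and $(j,y)$ are adjacent. The strings $x$ and $y$ are independent before coordinate $t$, opposite at $t$, and equal after $t$. Therefore
\[
2\rho=2\,\bE\ip{z_{i,x}}{z_{j,y}}=E_{e_t}(\bar z)+\sum_{s>t}\bE\,E_{e_t}(d^s_x)-\bE\,E_{e_t}(d^t_x).
\]
Multiply by $w_t$, sum over $t$, and add $\bE\,\Delta(z_x)$, expanded using \eqref{eq:orth}. This shows that the left side of \eqref{eq:transfer} equals $M(\bar z)+\sum_s\bE\,N_s(d^s_x)$. Since $N_s(d^s_x)\ge-R(d^s_x)$, another use of \eqref{eq:orth} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Apply Lemma~\ref{lem:dual} to $F$ with $\rho=\tau(F)$, and scale $\Omega$ to have trace $1$. Evaluating $\Omega$ on a $\tau(F)$-representation shows that \eqref{eq:dual} is an equality, so $\sum_{i\ne j}\Omega_{ij}=-1/\tau(F)$.

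Let $\beta>0$, and let $T$ be given by Lemma~\ref{lem:transfer} with $M=\Omega$, $R=\beta I$, and $w=0$. For a $\tau(T)$-representation of $T$, inequality \eqref{eq:transfer} yields
\[
1-\tau(T)/\tau(F)\ge-\beta\abs{F}.
\]
Thus $\tau(T)\ge(1+\beta\abs{F})\tau(F)$, and $\thb(T)>\thb(F)-\eta$ if $\beta$ is small. By Lemma~\ref{lem:facts}, $T$ is $F$-abundant.

By~\cite[Thm.~1.1]{GHIM}, there is an $F$-abundant graph $H'$ with $H'\nrightarrow G$. Let $H$ be the disjoint union of $T$ and $H'$. It is $F$-abundant, because in an $n$-vertex graph only $\cO(n^{\abs{H}-1})$ pairs consisting of a copy of $T$ and a copy of $H'$ intersect.
\end{proof}

\section{Graphs that are not abundant}\label{sec:girth}

We now look for stresses on graphs without short cycles. We begin with the small example.

\subsection{A graph on 33 vertices}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The affine plane $\mathbb{F}_3^2$ has nine points and twelve lines, and the lines fall into four parallel classes. The vertices of $H$ are the nine points, coloured $a$, together with two vertices $b_L$ and $c_L$ for each line $L$, coloured $b$ and $c$. Join both $b_L$ and $c_L$ to the three points of $L$. Join $b_L$ to $c_{L'}$ whenever $L$ and $L'$ are distinct parallel lines. Parallel lines are disjoint, so $H$ is triangle-free.

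Take any $(-1/2)$-representation of $H$, and identify vertices with their vectors. Let $S$ be the sum of the nine point vectors and let $s_L$ be the average of the three point vectors on $L$. Then $\ip{b_L}{s_L}=\ip{c_L}{s_L}=-1/2$. For one parallel class, with its lines labelled $1,2,3$, consider
\begin{equation}\label{eq:class}
\sum_{(i,j,k)}\abs{b_i+c_j+s_i+s_j-s_k}^2,
\end{equation}
where the sum is over the six permutations of $(1,2,3)$. The terms $\abs{b_i+c_j}^2$ contribute $6$. For fixed $i$, the two vectors $s_i+s_j-s_k$ sum to $2s_i$. So the cross terms between the $b$'s and the $s$'s contribute $-6$, and so do those between the $c$'s and the $s$'s. Hence \eqref{eq:class} equals
\[
-6+\sum_{(i,j,k)}\abs{s_i+s_j-s_k}^2=-6+8\sum_{i=1}^3\abs{s_i}^2-\frac29\abs{S}^2.
\]
Each point is on four lines and each pair of points is on one line, so $\sum_L\abs{s_L}^2=3+\abs{S}^2/9$. The sum of \eqref{eq:class} over the four classes is therefore
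\[
-24+8\bigl(3+\abs{S}^2/9\bigr)-\tfrac89\abs{S}^2=0.
\]
Thus every term in \eqref{eq:class} vanishes, and the representation is linearly dependent. By Lemma~\ref{lem:dual} we have $\thb(H)\ge3$, and by Theorem~\ref{thm:theta} the graph $H$ is $K_3$-scarce.

Finally, $H$ is the union of four coloured graphs, each induced by the nine points and the six vertices of one parallel class. Each of these is splittable. Indeed, the three sets $L\cup\set{b_L,c_L}$ are joined to each other only by edges with colours $bc$, and within one such set $b_L$ and $c_L$ have only neighbours of colour $a$. So all four are $K_3$-abundant by Lemma~\ref{lem:facts}.
\end{proof}

If we glue the four pieces one at a time, then at some step two abundant coloured graphs are glued along a monochromatic set and the result is not abundant.

\subsection{Large girth}

Fix $k$ and $\ell$ as in Theorem~\ref{thm:girth}. Indices of parts are taken modulo $k$. We first build a graph $J$ of large girth whose stress survives small perturbations of the placement. We then arrange many copies of $J$ so that every colouring is well behaved on one of them.

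Lubotzky, Phillips, and Sarnak~\cite{LPS} constructed $38$-regular bipartite graphs of arbitrarily large order and girth whose biadjacency matrices have second singular value at most $2\sqrt{37}$. Put $\lambda=2\sqrt{37}/38$ and note that $\lambda<1/3$. Fix such a graph $B$ of girth greater than $\ell$, with $s$ vertices on each side, where $s$ is large in terms of $\ell$. The next lemma is a switching argument in the style of Erd\H{o}s and Sachs~\cite{ES}.

\begin{lemma}\label{lem:J}
There is a graph $J$ of girth greater than $\ell$, with parts $W_1,\dots,W_k$ of size $s$, whose edges form a copy of $B$ between $W_i$ and $W_{i+1}$ for each $i$.
\end{lemma}

\begin{proof}
Among all ways of placing the $k$ copies of $B$, choose one that maximises the girth $g$ and then minimises the number of $g$-cycles. Suppose that $g\le\ell$, and let $C$ be a $g$-cycle. It is not contained in one copy of $B$, so it has a vertex $v\in W_i$ whose two neighbours on $C$ lie in $W_{i-1}$ and $W_{i+1}$. As degrees are bounded and $s$ is large, some $v'\in W_i$ is at distance greater than $\ell$ from $v$. Exchange the neighbourhoods of $v$ and $v'$ in $W_{i+1}$. This gives another way of placing the copies of $B$.

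Let $C'$ be a cycle of length at most $g$ in the new graph that meets $\set{v,v'}$. Deleting $v$ and $v'$ from $C'$ leaves one or two paths. Since $v$ and $v'$ were far apart, the two ends of each path are old neighbours of the same vertex of $\set{v,v'}$. Suppose there are two paths. Neither is a single vertex, as $v$ and $v'$ have no common neighbour. So each closes up to an old cycle shorter than $g$, which is impossible. Hence there is one path, and its ends are both in $W_{i-1}$ or both in $W_{i+1}$. In the first case $C'$ is an old cycle, and in the second it becomes one after interchanging $v$ and $v'$.

We obtain a length-preserving injection from the new cycles of length at most $g$ to the old ones, and $C$ is not in its image. This contradicts our choice.
\end{proof}

Orient the edges of $J$ from $W_i$ to $W_{i+1}$. For a function $c\colon V(J)\to\bR$ that takes different values on adjacent vertices, define a quadratic form on $\bR^{V(J)}$ by
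\[
Q_c(x)=\sum_{u\to v}\frac{(x_v-x_u)^2}{c_v-c_u}.
\]
Its matrix is supported on $J$, and the constant vector $\mathbf1$ lies in its kernel. So does $c$, because the associated bilinear form takes the value $\sum_{u\to v}(x_v-x_u)$ at $(x,c)$, and this is zero since in-degrees equal out-degrees. Let $c^0$ be the function equal to $i$ on $W_i$ for $1\le i\le k$.

\begin{lemma}\label{lem:stable}
If $c$ is sufficiently close to $c^0$, then $Q_c$ is positive semidefinite and its kernel is spanned by $\mathbf1$ and $c$.
\end{lemma}

\begin{proof}
Let $x$ have mean $m_i$ and variance $\nu_i$ on $W_i$. By the bound on the second singular value, the average of $(x_v-x_u)^2$ over the edges between $W_i$ and $W_{i+1}$ differs from $(m_{i+1}-m_i)^2+\nu_i+\nu_{i+1}$ by at most $\lambda(\nu_i+\nu_{i+1})$. Hence
\begin{align*}
\frac{Q_{c^0}(x)}{38s}
&\ge\sum_{i<k}(m_{i+1}-m_i)^2-\frac{(m_k-m_1)^2}{k-1}+(1-\lambda)\sum_{i<k}(\nu_i+\nu_{i+1})-\frac{1+\lambda}{k-1}(\nu_1+\nu_k)\\
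&\ge\Bigl(\sum_{i<k}(m_{i+1}-m_i)^2-\frac{(m_k-m_1)^2}{k-1}\Bigr)+\frac{1-3\lambda}{2}\sum_{i=1}^k\nu_i.
\end{align*}
By Cauchy--Schwarz the bracket is non-negative, and it vanishes only if $m_1,\dots,m_k$ is an arithmetic progression. So $Q_{c^0}$ has $\abs{J}-2$ positive eigenvalues. By continuity, so does $Q_c$ when $c$ is close to $c^0$. The vectors $\mathbf1$ and $c$ account for the other two dimensions.
\end{proof}

Next we place copies of $J$ on the edges of a hypergraph of large girth, following Erd\H{o}s and Hajnal~\cite{EH} and Ne\v{s}et\v{r}il and R\"odl~\cite{NR}.

\begin{lemma}\label{lem:ramsey}
For every $\alpha\in(0,1)$ there is a graph $H$ of girth greater than $\ell$, with parts $V_1,\dots,V_k$ of a common size $n$ and edges only between consecutive parts, such that the following holds. Whenever $U_i\subset V_i$ and $\abs{U_i}\ge\alpha n$ for all $i$, there is a copy of $J$ in $H$ with $W_i\subset U_i$ for all $i$.
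\end{lemma}

\begin{proof}
Let $h=\abs{J}$, let $K$ be an integer that is large in terms of $\alpha$ and $h$, and let $n\to\infty$. Choose $Kn$ maps on $V(J)$ independently and uniformly among those sending each $W_i$ into $V_i$. For fixed sets $U_i$, each map sends every $W_i$ into $U_i$ with probability at least $\alpha^h$. By Chernoff's bound and a union bound over at most $2^{kn}$ choices, with high probability at least $\alpha^hKn/2$ maps do so for every admissible choice of the $U_i$.

The expected number of non-injective maps is $\cO(1)$. Consider the incidence graph between the chosen maps and the vertices in their images. Its expected number of $2j$-cycles is at most $(Kn)^j(kn)^j(h^2/n^2)^j=\cO(1)$. So with high probability we can discard at most $\sqrt n$ maps to leave only injective maps and no incidence cycle of length at most $2\ell$.

Let $H$ be the union of the remaining copies of $J$. A cycle of length at most $\ell$ in $H$ cannot lie in one copy, and otherwise it yields an incidence cycle of length at most $2\ell$. Thus $H$ has girth greater than $\ell$.
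\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Take $H$ from Lemma~\ref{lem:ramsey} with $\alpha=1/(20k^2)$. Note that $H\to C_k$.

Suppose first that $F$ contains an odd cycle $C_j$ with $j<k$. A graph that is $\eps$-far from $F$-free is also $\eps$-far from $C_j$-free. So $C_k$ is $F$-abundant by~\cite[Thm.~1.3]{GSW}, and $H$ is $F$-abundant by Lemma~\ref{lem:facts}.

Now suppose that $F$ has no such cycle, and let $\sigma$ be any $F$-colouring of $H$. By Theorem~\ref{thm:stress}, it suffices to find a placement and a stress for $(H,\sigma)$.

\begin{claim}\label{clm:assign}
There is a map $\pi\colon V(F)\to[k]$ such that $U_i=\set{v\in V_i:\pi(\sigma(v))=i}$ has size at least $\alpha n$ for every $i$.
\end{claim}

\begin{proof}
Call a colour \defn{heavy} in $V_i$ if it appears on at least $\alpha n$ vertices of $V_i$. Suppose that some colour is heavy in both $V_i$ and $V_j$, where $i\ne j$. Then there is a copy of $J$ in which all of $W_i\cup W_j$ has this colour. One of the two arcs of $C_k$ between $i$ and $j$ has odd length, which is less than $k$, and $J$ has a path from $W_i$ to $W_j$ that follows this arc. Its image under $\sigma$ is an odd closed walk in $F$ of length less than $k$, a contradiction.

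For each part $V_i$ that has a heavy colour, we may therefore pick one and map it to $i$. Map all other colours to independent uniform elements of $[k]$. Consider a part $V_i$ with no heavy colour. The picked colours cover at most $k\alpha n\le n/2$ of its vertices, so $\bE\abs{U_i}\ge n/(2k)$. Each colour covers fewer than $\alpha n$ of its vertices, so $\Var\abs{U_i}\le\alpha n^2/k$. By Chebyshev's inequality, $\abs{U_i}<n/(4k)$ with probability at most $16k\alpha<1/k$. As $n/(4k)\ge\alpha n$, a union bound proves the claim.
\end{proof}

Fix a copy of $J$ with $W_i\subset U_i$ for all $i$. Choose an injection $c\colon V(F)\to\bR$ so close to $\pi$ that Lemma~\ref{lem:stable} applies to the restriction of $c\circ\sigma$ to this copy. Let $Q$ be the matrix of the resulting form, extended by zeros to $V(H)$. Put
\[
r_i=\sqrt{1+c(i)^2},\qquad p_i=(1,c(i))/r_i\in\bR^2,\qquad\Omega_{uv}=r_{\sigma(u)}r_{\sigma(v)}Q_{uv}.
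\]
Since $c$ is injective, $p$ is a placement of $F$. The matrix $\Omega$ is non-zero, positive semidefinite, and supported on $H$. Finally, $\Omega(p\circ\sigma)=Q(\mathbf1)+Q(c\circ\sigma)=0$, so $\Omega$ is a stress.
\end{proof}

\section{Graphs and equations}\label{sec:equations}

In this section we explain how stresses fit into the additive picture and prove Theorem~\ref{thm:equations}.

Let $(H,\sigma)$ be $F$-coloured, let $c\colon V(F)\to\mathbb{N}$ be an injection, and write $c_v=c(\sigma(v))$. As in~\cite[\S4]{GHIM}, the system $\cE(H,\sigma,c)$ has a variable $x_e$ for each edge of $H$ and, for each cycle $v_1\dots v_t$, the equation
\[
\sum_{i=1}^t(c_{v_{i+1}}-c_{v_i})x_{v_iv_{i+1}}=0,\qquad\text{where }v_{t+1}=v_1.
\]
Equivalently, there are numbers $y_v$ with $y_v-y_u=(c_v-c_u)x_{uv}$ for every edge $uv$. So if $H$ has $q$ components, the solution space has dimension $\abs{H}-q$. The system is \defn{abundant} if every $\cA\subset[N]$ of size at least $\eps N$ contains at least $\poly(\eps)\cdot N^{\abs{H}-q}$ solutions. The family $\cE(H,\sigma)$ consists of these systems for all choices of $c$.

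\begin{remark}
Behrend's sets can avoid such a system even when none of its linear combinations is convex. Take $J$ and $c$ from the proof of Theorem~\ref{thm:girth}, choosing $c$ rational and then clearing denominators. In a Behrend set, the digit vectors all have the same length and the equations hold digit by digit. For a solution in digit vectors,
\[
Q_c(y)=\sum_{u\to v}(c_v-c_u)\abs{x_{uv}}^2=0,
\]
so all the $x_e$ are equal by Lemma~\ref{lem:stable}. If $\ell\ge\abs{F}$, then no linear combination of the equations is convex, by~\cite[Lem.~4.1]{GHIM}. Behrend-type constructions that exploit a whole system of equations were studied earlier by Shapira~\cite{Shapira}.
\end{remark}

\subsection{From graphs to equations}

The systems in $\cE(H,\sigma)$ do not depend on which unused edges are present in $F$. So we may apply the Ruzsa--Szemer\'edi construction with a complete graph in place of $F$. The following implication is noted in~\cite[\S4]{GHIM}. We include a proof of the case we need.

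\begin{lemma}\label{lem:RS}
If $(H,\sigma)$ is $K_4$-abundant, then every system in $\cE(H,\sigma)$ is abundant.
\end{lemma}

\begin{proof}
Fix $c$, let $K=\max c$, and let $\cA\subset[N]$ have size at least $\eps N$. Take four copies of $[KN]$, one for each colour. For each $y\in[N]$ and $x\in\cA$, place a clique whose vertex of colour $i$ is $y+(c(i)-1)x$. These cliques are edge-disjoint. As long as some vertex lies in a positive number of cliques, but in fewer than $\eps N/(8K)$, discard all cliques through it. This discards at most half of them. The union $G$ of the remaining cliques is uniformly $\eps/(32K^2)$-far from $K_4$-free and has at least $\eps N/(8K)$ vertices.

For a prime $t\ge5$, the $t$-fold blow-up of $K_4$ decomposes into $t^2$ cliques, with each vertex in $t$ of them. So arbitrarily large balanced blow-ups of $G$ are also uniformly $\eps/(32K^2)$-far. Blowing up preserves homomorphism densities, so there are at least $\poly(\eps)\cdot N^{\abs{H}}$ colour-respecting homomorphisms $v\mapsto y_v$ from $H$ to $G$. Each gives a solution $x_{uv}=(y_v-y_u)/(c_v-c_u)$ in $\cA$, and each solution arises from at most $(KN)^q$ homomorphisms.
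\end{proof}

\subsection{The counterexample}

Let $K_4^-$ have vertices $a,a',b,c$, with $a$ and $a'$ non-adjacent. Since $K_3\to K_4^-\to K_3$, we have $\thb(K_4^-)=3$. The plan is to build an abundant graph using edges of colours $aa'$, and then to replace each such edge by a gadget that forces its two ends to be close in every $(-1/2)$-representation.

In a graph $T(e_1,\dots,e_m)$ over $K_4^-$, call the vertices of colours $a$ and $a'$ \defn{terminals}. For a random vector $Z$, write $\Var Z=\bE\abs{Z-\bE Z}^2$.

\begin{lemma}\label{lem:gadget}
For every $\eta>0$ there is a graph $T=T(e_1,\dots,e_m)$ over $K_4^-$ with the following property. Blow up each terminal of $T$ into a non-empty set, take a $(-1/2)$-representation of the resulting graph, and let $z_{i,x}$ be the average of the vectors representing $(i,x)$. Then
\begin{equation}\label{eq:gadget}
\Bigl(1-\tfrac12\bE\abs{z_{a,x}}^2-\tfrac12\bE\abs{z_{a',x}}^2\Bigr)+\tfrac14\abs{\bar z_a-\bar z_{a'}}^2\le\tfrac\eta2\bigl(\Var z_{a,x}+\Var z_{a',x}\bigr).
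\end{equation}
\end{lemma}

\begin{proof}
Define $M$ and $R$ by
\[
M(z)=\tfrac12\abs{z_a+z_b+z_c}^2+\tfrac12\abs{z_{a'}+z_b+z_c}^2,\qquad R(z)=\tfrac\eta2\bigl(\abs{z_a}^2+\abs{z_{a'}}^2\bigr).
\]
The matrix $M$ is supported on $K_4^-$, and its diagonal is positive. The matrix $M+R$ is positive semidefinite, and its kernel is spanned by the vector with coordinates $(0,0,1,-1)$ at $(a,a',b,c)$. The form $-E_{bc}$ is positive on this vector, so $M+R-wE_{bc}$ is positive definite for all sufficiently small $w>0$. Thus Lemma~\ref{lem:transfer} applies and gives a graph $T$.

The averages $z_{i,x}$ have inner product $-1/2$ on every edge of $T$, and those of colours $b$ and $c$ are unit vectors. Since $\sum_{i\ne j}M_{ij}=6$, the left side of \eqref{eq:transfer} is the negative of the first bracket in \eqref{eq:gadget}. It remains to note that
\[
M(\bar z)=\abs{\tfrac12(\bar z_a+\bar z_{a'})+\bar z_b+\bar z_c}^2+\tfrac14\abs{\bar z_a-\bar z_{a'}}^2.\qedhere
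\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equations}]
Take $T$ from Lemma~\ref{lem:gadget} with $\eta=1/14$, and let $X$ be its set of terminals. We first define a $K_4$-coloured graph $H_0$ from two disjoint copies $T_1$ and $T_2$ of $T$.
\begin{itemize}
\item In $T_1$, blow up each terminal $u$ into the vertices $(u,v)$ with $v\in X$, and give them all the colour $a$.
\item In $T_2$, blow up each terminal $v$ into the vertices $(u,v)'$ with $u\in X$, and give them all the colour $a'$.
\item Join $(u,v)$ to $(u,v)'$ for all $u,v\in X$.
\end{itemize}
The two blow-ups remain splittable after the colours $a$ and $a'$ are merged, and all edges between them have colours $aa'$. So $H_0$ is splittable and hence $K_4$-abundant. The same is true of $T$.

Now use part 4 of Lemma~\ref{lem:facts} to replace each edge between $(u,v)$ and $(u,v)'$ by a new copy $T_{uv}$ of $T$. The terminals of $T_{uv}$ of colour $a$ take the place of $(u,v)$, and we call them $(u,v,x)$ for $x\in\set{0,1}^m$. Those of colour $a'$ take the place of $(u,v)'$, and we call them $(u,v,x)'$. The replaced edges form a matching, so the replacements do not interfere with each other.

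The resulting coloured graph $(H,\sigma)$ is $K_4$-abundant, so every system in $\cE(H,\sigma)$ is abundant by Lemma~\ref{lem:RS}. It has no edge with colours $aa'$, so $\sigma$ is a $K_4^-$-colouring and $H$ is tripartite.

We claim that $\thb(H)\ge3$. Take a $(-1/2)$-representation of $H$. Choose $u,v\in X$ and $x\in\set{0,1}^m$ independently and uniformly, and let $Z$ and $Z'$ be the vectors at $(u,v,x)$ and $(u,v,x)'$. Put
\[
P=\bE[Z\mid u],\qquad P'=\bE[Z'\mid v],\qquad V=\Var Z+\Var Z',
\]
and write $\norm{Y}^2=\bE\abs{Y}^2$. The graph $H$ contains a blow-up of $T_1$ in which the terminal $u$ is replaced by all vertices $(u,v,x)$. For this blow-up, the first bracket in \eqref{eq:gadget} is $1-\norm{P}^2=\norm{Z-P}^2$, and the right side is at most $\eta\Var P\le\eta\Var Z$. Arguing in the same way for $T_2$, we obtain
\begin{equation}\label{eq:rows}
\norm{Z-P}^2\le\eta\Var Z,\qquad\norm{Z'-P'}^2\le\eta\Var Z'.
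\end{equation}
Applying \eqref{eq:gadget} to each $T_{uv}$, where the first bracket is zero, and averaging over $u$ and $v$ gives
\begin{equation}\label{eq:link}
\norm[\big]{\bE[Z\mid u,v]-\bE[Z'\mid u,v]}^2\le2\eta V.
\end{equation}
Conditional expectation does not increase norms, so \eqref{eq:rows} and \eqref{eq:link} imply that
\[
\norm{P-P'}\le(2+\sqrt2)\sqrt{\eta V}.
\]
But $P$ and $P'$ are independent, so $\Var P+\Var P'\le\norm{P-P'}^2\le12\eta V$. Therefore
\[
V=\Var P+\Var P'+\norm{Z-P}^2+\norm{Z'-P'}^2\le13\eta V,
\]
which forces $V=0$. Thus all vertices $(u,v,x)$ have the same vector, and the representation is linearly dependent. The claim follows from Lemma~\ref{lem:dual}.

By Theorem~\ref{thm:theta}, $H$ is both $K_3$-scarce and $K_4^-$-scarce. By part 2 of Lemma~\ref{lem:facts}, $(H,\sigma)$ is not $K_4^-$-abundant.
\end{proof}

\section{Open questions}\label{sec:questions}

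Theorem~\ref{thm:main} gives a necessary condition for abundance, and the bound in it is best possible. We have not been able to decide whether the condition is also sufficient for triangles.

\begin{question}
Is every tripartite graph $H$ with $\thb(H)<3$ a $K_3$-abundant graph?
\end{question}

The analogous statement for $K_t$ with $t\ge4$ is false, by Theorem~\ref{thm:girth} with $k=3$. For general $F$, one may instead ask whether the hypothesis of Theorem~\ref{thm:stress} holds for every graph that is not $F$-abundant.

Theorem~\ref{thm:small} rules out gluing along nine vertices. Gluing along two vertices, which is~\cite[Question~5.3]{GHIM}, remains open.

\begin{question}
What is the least $s$ such that gluing two $K_3$-abundant coloured graphs along $s$ vertices of one colour can destroy abundance?
\end{question}

Our proof of Theorem~\ref{thm:equations} uses a non-edge of $F$, so a correspondence between graphs and equations may survive for cliques.

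\begin{question}
Is a $K_t$-coloured graph $(H,\sigma)$ necessarily $K_t$-abundant if every system in $\cE(H,\sigma)$ is abundant?
\end{question}

Finally, our examples have the same upper bound on their density as the triangle does in the Ruzsa--Szemer\'edi construction. For a general triangle-free tripartite graph, we know no lower bound beyond the tower-type one given by the graph removal lemma.

\begin{question}
Let $H$ be triangle-free and tripartite. Is there a constant $C$ such that, for small $\eps$, every large graph that is $\eps$-far from triangle-free has $H$-density at least $\exp(-\log^C(1/\eps))$?
\end{question}

\end{document}
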